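\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\uG}{\underline{\Gamma}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\title{Witt vector vanishing for Fano varieties\\ by local cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Fix a perfect field $k$ of characteristic $p>0$, and write $K$ for the field
of fractions of $W(k)$. Varieties are assumed integral. A smooth projective
variety $X$ is called {\em Fano} if $\omega_X^{-1}$ is ample.

This note gives a simpler proof of the following theorem of Kim \cite{Ki}
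and Esnault \cite{Es}.

\begin{thm}
If $X$ is a Fano variety over $k$, then
$$H^i(X,W\cO_X)\otimes K=0\qquad\text{for all } i>0.$$
\end{thm}

The tensor product with $K$ cannot be omitted, since Waldron and Witaszek
\cite{WW} have found a Fano fourfold with $H^1(X,\cO_X)\ne0$.

All proofs known to us, including the present one, start from the theorem of
Campana and Koll\'ar--Miyaoka--Mori (\cite{KMM}; \cite{Ko}, V.2.13):
\begin{quote}
(RC) {\em On a Fano variety over an algebraically closed field, any two closed
points are joined by a chain of rational curves.}
\end{quote}
The earlier proofs turn (RC) into a relation between algebraic cycles,
following Bloch and Srinivas \cite{BS}, and then need a $p$-adic cohomology
theory on which cycles act. Esnault uses rigid cohomology and its purity
theorem. Kim uses alterations, log crystalline cohomology and Shiho's comparison
theorem as well. Both return to $W\cO_X$ through the slope spectral sequence of
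the de Rham--Witt complex \cite{Il}. See \cite{CL} for a survey, with
references to the $\ell$-adic and motivic variants. Later, Chatzistamatiou and
R\"ulling \cite{CR} made cycles act directly on Hodge--Witt cohomology, using
Ekedahl's duality and Gros's cycle classes, and \cite{BRS} extended this to
reciprocity sheaves.

Here we pass from (RC) to the theorem using only the cohomology of coherent
sheaves. There are no cycle classes, no alterations, no duality, no slopes,
and no crystalline, rigid or de Rham--Witt cohomology. They are replaced by
one observation: Frobenius multiplies the order of a pole by $p$, so a
Frobenius-stable group of local cohomology classes with poles of bounded order
is zero. The argument is carried out on $W_n\cO_X$ for a fixed $n$. It shows
that the higher cohomology is killed by the degree of a field of definition of
one chain of rational curves, a number independent of $n$.

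The observation itself is classical. K.~Smith \cite{Sm} used Frobenius-stable
submodules of local cohomology to control birational morphisms, and Lemma~2
below is modelled on her argument. The same phenomenon appears as the
simplicity of the constant perverse $\mathbf F_p$-sheaf \cite{Ca,BBLSZ}, and
Baudin \cite{Ba} studies Witt vector cohomology through the dual notion of
Witt--Cartier modules. Bounds on torsion can also be obtained from
\cite{CR,BRS}. What we believe to be new is Lemma~1, which gets both a trace
map and its homotopy invariance out of this observation, and the resulting
proof of the theorem.

As in \cite{Es,Ki}, one deduces a congruence.

\begin{cor}
A geometrically connected Fano variety $X$ over $\mathbf F_q$ satisfies
$|X(\mathbf F_q)|\equiv1 \pmod q$.
\end{cor}

This deduction is the usual one, and it is the only place where we use
crystalline cohomology.

\section{Proof}

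All sheaves are Zariski sheaves. Put $d=\dim X$, which we may assume positive,
and $E=k(X)$. Fix $n\geq1$, and for a variety $Y$ write $\cW_Y=W_n\cO_Y$. Let
$F$ be the ring endomorphism of $\cW_Y$ that raises each coordinate to the
$p$-th power. We use two basic facts about Witt vectors.
\begin{itemize}
\item[(W1)] The vectors whose first $m$ coordinates vanish, for $0\le m\le n$,
form a filtration of $\cW_Y$ by $F$-stable ideals. For $m<n$ the $m$-th graded
piece is $\cO_Y$. On it $F$ is the $p$-th power map, and
$(w_0,\dots,w_{n-1})$ acts as multiplication by $w_0^{p^m}$.
\item[(W2)] The ringed space $(Y,\cW_Y)$ is a noetherian scheme, and a proper
morphism $g:Y\to X$ induces a proper morphism of these schemes
(\cite{LZ}, Appendix A.1). Hence the $\cW_X$-modules $R^jg_*\cW_Y$ are coherent.
\end{itemize}

For comparison, we recall how the argument with cycles goes. By (RC), the
generic point of $X$ can be moved to a closed point. Spreading this out, one
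writes a multiple of the diagonal as a constant correspondence plus one
supported over a divisor. The first acts as zero on crystalline cohomology of
positive degree. The image of the second has slopes $\ge1$, as one sees from
purity or, most quickly, from the Gysin map of an alteration of the divisor.
We keep the idea of moving the generic point, which is Bloch's, but spread out
the rational curves themselves.

\medskip\noindent{\em The chain.}
Let $\bar E$ be an algebraic closure of $E$. Since $X$ is geometrically
connected over the field $k'=H^0(X,\cO_X)$, we can apply (RC) to
$X\otimes_{k'}\bar E$. Join the point defined by the generic point of $X$ to a
point lying over a closed point $x_0\in X$. Parametrize each curve of the chain
so that it is entered at $0$ and left at $\infty$. These data are defined over
a finite normal extension $L$ of $E$, possibly inseparable. We thus get morphisms
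$$h_1,\dots,h_r:\PP^1_L\to X$$
such that $h_1(0)$ is the natural map $\Spec L\to X$,
$h_l(\infty)=h_{l+1}(0)$ for $l<r$, and $h_r(\infty)$ has image $x_0$. Put
$N=[L:E]$. We shall prove that
\begin{equation}\label{kill}
N\cdot H^i(X,W_n\cO_X)=0\qquad\text{for } i>0.
\end{equation}
This implies the theorem, because $N$ does not depend on $n$ and
$H^i(X,W\cO_X)=\varprojlim_n H^i(X,W_n\cO_X)$. (This equality is Serre's
definition. It also holds for the cohomology of the sheaf $W\cO_X$, by the
Mittag-Leffler condition; see \cite{Il}, II.2.1.)

Let $X'$ be the normalization of $X$ in $L$. The generic fibre of
$\PP^1\times X'\to X$ is $\PP^1_L$, so the $h_l$ define a rational map
$\PP^1\times X'\dashrightarrow X^r$. Let $S$ be the closure of its graph. The
projection $g:S\to X'\to X$ still has generic fibre $\PP^1_L$, and each $h_l$
extends to a morphism $h_l:S\to X$. Next, the points $0$ and $\infty$ of
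$\PP^1_L$ define a rational map $X'\dashrightarrow S\times S$. Let $T$ be the
closure of its graph, with projections $f:T\to X'\to X$ and
$s_0,s_\infty:T\to S$.

Both $S$ and $T$ are projective varieties, and their singularities will not
matter. The function field of $T$ is $L$. We have $gs_0=gs_\infty=f$ and
\begin{equation}\label{chain}
h_1s_0=f,\qquad h_ls_\infty=h_{l+1}s_0\quad(l<r),\qquad
h_rs_\infty\text{ factors through }x_0,
\end{equation}
since all this holds at the generic point of $T$.

\medskip\noindent{\em The trace.}
By a {\em Frobenius module} we mean a sheaf $M$ of $\cW_X$-modules with an
additive endomorphism $F$ such that $F(wv)=F(w)F(v)$ for $w\in\cW_X$, $v\in M$.
These are the left modules over a sheaf of rings, the twisted polynomial ring
$\cW_X[F]$. So there are enough injectives, and injectives are flasque.
Consequently, derived direct images and local cohomology of Frobenius modules
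agree with those of the underlying abelian sheaves. {\em From now on, $\Hom$
and $\Ext$ are taken in the derived category of Frobenius modules on $X$.}

\begin{lem}
Let $\pi:Y\to X$ be a surjective morphism from a projective variety, and
consider the restriction map
$$\rho:\Hom(R\pi_*\cW_Y,\cW_X)\to\Hom(\pi_*\cW_Y,\cW_X).$$
{\rm (a)} If the generic fibre of $\pi$ is $\Spec L$, then $\rho$ is surjective.

\noindent
{\rm (b)} If the generic fibre of $\pi$ is $\PP^1_L$, then $\rho$ is injective.
\end{lem}

We first deduce (\ref{kill}) from the lemma. Let $G=\Aut(L/E)$. The extension
$L^G/E$ is purely inseparable, say of degree $p^e$, and $N=p^e|G|$. For
$w\in W_n(L)$ put
$$\tr(w)=p^e\sum_{\sigma\in G}\sigma(w).$$
The sum lies in $W_n(L^G)$. Multiplication by $p^e$ shifts the coordinates and
raises them to the power $p^e$, so $\tr(w)\in W_n(E)$. The map $\tr$ is
$W_n(E)$-linear, commutes with $F$, and sends $1$ to $N$. If $w$ is a section of
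$f_*\cW_T$ over an affine open set $U$, its coordinates are integral over
$\cO_X(U)$. Then so are those of $\tr(w)$, and they lie in $\cO_X(U)$ because $X$
is normal. Thus $\tr$ is a map of Frobenius modules $f_*\cW_T\to\cW_X$. By (a)
it extends to a morphism
$$\Tr:Rf_*\cW_T\to\cW_X,\qquad\text{with}\quad \Tr\circ f^*=N.$$

Now consider the pull-backs $s_0^*,s_\infty^*:Rg_*\cW_S\to Rf_*\cW_T$. They
agree on $g_*\cW_S$, because a regular function on $\PP^1_L$ has the same value
at $0$ and at $\infty$. By (b),
$$\Tr\circ s_0^*=\Tr\circ s_\infty^*.$$
Take cohomology on $X$, and use this identity and (\ref{chain}) in turn. For
$\alpha\in H^i(X,\cW_X)$ we get
$$N\alpha=\Tr(f^*\alpha)=\Tr(s_0^*h_1^*\alpha)=\Tr(s_\infty^*h_1^*\alpha)
=\Tr(s_0^*h_2^*\alpha)=\dots=\Tr(s_\infty^*h_r^*\alpha).$$
If $i>0$ the last term is zero, since $h_rs_\infty$ factors through a point.
This proves (\ref{kill}).

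\medskip\noindent{\em The local calculation.}
It remains to prove Lemma~1, which rests on the following vanishing. For $j<c$
it is the usual consequence of depth. Frobenius gains the one further degree
$j=c$.

\begin{lem}
Let $c\ge1$, and let $M$ be a Frobenius module, coherent over $\cW_X$, whose
support $Z$ has codimension $\ge c$. Then $\Ext^j(M,\cW_X)=0$ for $j\le c$.
\end{lem}

\begin{proof}
By (W1) we may replace $\cW_X$ by its $m$-th graded piece $\cO_X$. Any map from
$M$ to a Frobenius module $I$ lands in the subsheaf $\uG_ZI$ of sections
supported on $Z$, and the functor $\uG_Z$ preserves injectives. Hence
$$\Ext^j(M,\cO_X)=\Hom(M,R\uG_Z\cO_X[j]).$$
As $X$ is smooth, the local cohomology sheaves $\cH^j_Z(\cO_X)$ vanish for
$j<c$. So the group above is zero for $j<c$, and for $j=c$ it consists of the
maps of Frobenius modules $\varphi:M\to\cH^c_Z(\cO_X)$. We show that any such
$\varphi$ is zero.

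Let $x\in Z$ have codimension $c$ in $X$, and write the completion of
$\cO_{X,x}$ as $\kappa[[t_1,\dots,t_c]]$. The \v Cech complex gives
$$\cH^c_Z(\cO_X)_x=\bigoplus_{a_1,\dots,a_c\ge1}\kappa\cdot
t_1^{-a_1}\cdots t_c^{-a_c},\qquad
F\Big(\sum_a\lambda_at^{-a}\Big)=\sum_a\lambda_a^p\,t^{-pa}.$$
Since $x$ is a generic point of $Z$, the module $M_x$ has finite length, and is
killed by $(t_1,0,\dots,0)^b$ for some $b$. Then $t_1^{bp^m}$ kills
$\varphi(M_x)$. In other words, every monomial occurring in an element of
$\varphi(M_x)$ has $a_1\le bp^m$. But $\varphi(M_x)$ is stable under $F$, which
multiplies $a_1$ by $p$. Therefore $\varphi(M_x)=0$.

It follows that a local section of the image of $\varphi$ is supported on a
closed subset $Z'\subset Z$ of codimension $>c$. Such a section is zero. Indeed,
$R\uG_{Z'}R\uG_Z=R\uG_{Z'}$ and $R\uG_Z\cO_X$ has no cohomology below degree
$c$, so $\uG_{Z'}\cH^c_Z(\cO_X)=\cH^c_{Z'}(\cO_X)=0$.
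\end{proof}

\begin{proof}[Proof of Lemma 1]
Write $\dim Y=d+\delta$, so that $\delta=0$ in (a) and $\delta=1$ in (b). Let
$j\ge1$, and let $x\in X$ be a point of codimension $c$ in the support of
$R^j\pi_*\cW_Y$. By (W1), $x$ lies in the support of $R^j\pi_*\cO_Y$. So
$\dim\pi^{-1}(x)\ge j$, by the theorem on formal functions. Also $x$ is not the
generic point, because the structure sheaf of the generic fibre has no higher
cohomology. The closure of $\pi^{-1}(x)$ is therefore a proper closed subset of
$Y$, of dimension at least $j+d-c$. Hence $j+d-c\le d+\delta-1$, that is,
$$c\ge j+1-\delta.$$
By (W2) and Lemma~2,
$$\Ext^{j+1-\delta}(R^j\pi_*\cW_Y,\cW_X)=0\qquad\text{for all } j\ge1.$$
The cone $Q$ of $\pi_*\cW_Y\to R\pi_*\cW_Y$ is a finite successive extension of
the objects $R^j\pi_*\cW_Y[-j]$ with $j\geq1$. So $\Hom(Q,\cW_X[1-\delta])=0$.
Both assertions now follow from the exact sequence
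\begin{multline*}
\Hom(Q,\cW_X)\to\Hom(R\pi_*\cW_Y,\cW_X)\\
\xrightarrow{\ \rho\ }\Hom(\pi_*\cW_Y,\cW_X)\to\Hom(Q,\cW_X[1]).
\end{multline*}
This completes the proof of Lemma~1, and with it that of Theorem~1.
\end{proof}

Finally we recall why Corollary~1 follows. By \cite{Il}, II.3.5,
$H^i(X,W\cO_X)\otimes K$ is the part of $H^i_{\rm cris}(X/W(k))\otimes K$ of
slope $<1$. So for $i>0$, the theorem says that each eigenvalue of the $q$-power
Frobenius on $H^i_{\rm cris}\otimes K$ has $p$-adic valuation at least that of
$q$. In the Lefschetz formula for $|X(\mathbf F_q)|$, these degrees therefore
contribute a multiple of $q$, while degree $0$ contributes $1$.

\end{document}
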